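# Norm formulas of optimal length for finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let a finite group $G$ act on a ring, not necessarily commutative. Aljadeff and Kassel asked for explicit formulas producing an element of norm one for $G$ out of elements of norm one for its elementary abelian subgroups. We construct such formulas for all finite groups and determine how short they can be: $n^{\frac18\log_2n+O(1)}$ ring operations suffice for every group of order at most $n$, and that many are necessary for some. The passage from the maximal subgroups of a $p$-group to the group itself takes polynomially many operations. For a class of groups containing the extraspecial and almost extraspecial ones, we determine the minimal length for each group up to a polynomial factor.*

&nbsp;

Let $G$ be a finite group acting by automorphisms on a ring $R$. For a subgroup $U$, put $N_U(x)=\sum_{g\in U}g(x)$. The symbol $x_U$ will always denote an element with $N_U(x_U)=1$. Extending a theorem of Chouinard, Aljadeff and Ginosar [2] proved that $x_G$ exists as soon as $x_E$ exists for every elementary abelian subgroup $E$. Shelah deduced that $x_G$ is given by a universal polynomial in the elements $g(x_E)$.

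For commutative rings such polynomials were written down by Aljadeff [1] and Meir [9]. For arbitrary rings, Pálfy treated the cyclic group of order $4$, and Aljadeff and Kassel [3] treated the abelian groups. In [4] they reduced the problem to extraspecial and almost extraspecial groups, and they gave a method for passing from the maximal subgroups of a $p$-group to the group. The method requires a solution of a system of equations in $R$. They found one for the quaternion and dihedral $2$-groups and for a group of order $27$.

Induction from elementary abelian subgroups has also been studied through filtrations by induced modules [6] and through nilpotence exponents [8]. We know of no earlier general bound on the number of operations needed to compute $x_G$.

Let $L(G)$ be this number. Our main result is
$$\max_{|G|\le n}L(G)=n^{\frac18\log_2n+O(1)}.\tag{0.1}$$
The upper bound comes from an explicit construction, which carries out the inductive step of [4] in $|G|^{O(1)}$ operations for every $p$-group that is not elementary abelian. We make no attempt to minimize the degree of the formulas.

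The cohomological relations behind the construction are those in Serre's theorem on products of Bocksteins [11]. For bounds on the number of Bocksteins needed, see Minh [10] and Yalçın [14]. Serre obtains the relations by Steenrod operations. Their degrees can be a positive power of $|G|$, so the corresponding standard cochains have exponentially many values. We replace each Steenrod operation by the $p$-th power of a connection on a small complex, and we then shrink the complex back to its original size. The link between such operations and $p$-th powers in a restricted Lie algebra is known from Hochschild cohomology [12].

Section 1 contains the statements and the lower bound. Section 2 lets cochains act on complexes over the skew group ring, and Section 3 gives short homotopies for Serre's relations. The inductive step is in Section 4. We prove (0.1) in Section 5, and the bound for individual groups in Section 6.

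## 1. The length of a formula

Following [4, Section 1], let $R_{\rm univ}(G)$ be the ring generated by noncommuting variables $g(x_E)$, for $g\in G$ and $E$ an elementary abelian subgroup, with the relations $\sum_{h\in E}(gh)(x_E)=1$. A *formula* for $G$ is an element $\Phi$ of this ring with $N_G(\Phi)=1$. By specialization it gives $x_G$ in any ring in which the $x_E$ are given. Distinct relations involve disjoint sets of variables, and each eliminates one variable. Hence $R_{\rm univ}(G)$ is a free ring, and in particular it is torsion-free.

**Definition 1.1.** — *A program is a finite sequence in which each term is an integer, a variable, or the sum or product of two earlier terms. We denote by $L(G)$ the least length of a program whose last term is a formula for $G$.*

In the following statements $C$ is an absolute constant and $G$ is nontrivial.

**Theorem 1.2.** — *(a) If $G$ is a $p$-group whose center has index $p^\nu$, then $L(G)\le p^{\nu^2/8}|G|^C$.*

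*(b) Every group of order $n$ satisfies $L(G)\le n^{\frac18\log_2n+C}$.*

*(c) For every $n\ge8$, some group of order at most $n$ satisfies $L(G)\ge n^{\frac18\log_2n-1}$.*

**Theorem 1.3.** — *If a $p$-group $G$ is not elementary abelian, then a formula for $G$ is obtained from formulas for its maximal subgroups, and their translates, by at most $|G|^C$ further operations.*

Let $\kappa(G)$ be the number of conjugacy classes of maximal elementary abelian subgroups of $G$.

**Theorem 1.4.** — *If a $p$-group $G$ has a central elementary abelian subgroup with elementary abelian quotient, then $\kappa(G)\le L(G)\le\kappa(G)|G|^C$.*

We start with the lower bounds. The commutative analogue of the next proposition is in [9].

**Proposition 1.5.** — *Every finite group satisfies $L(G)\ge\kappa(G)$.*

*Proof.* — Let $E$ be a maximal elementary abelian subgroup, of exponent $p$. Identify it with the additive group of a finite field $k$. It acts by translations on the space $M_0$ of polynomials over $k$ of degree less than $|E|/p$. Evaluation at the points of a subgroup of index $p$ shows that $M_0$ is free over that subgroup. By its dimension, $M_0$ is not projective over $E$.

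By Mackey's formula, $M={\rm Ind}_E^GM_0$ is projective over each elementary abelian subgroup $E'$ not conjugate to $E$, but not over $G$. By Higman's criterion, ${\rm End}_k(M)$ contains all these $x_{E'}$ and no $x_G$. The subring of $R_{\rm univ}(G)$ generated by the $g(x_{E'})$ maps equivariantly to ${\rm End}_k(M)$, so it contains no formula. Every program for a formula therefore uses a variable attached to a conjugate of $E$. ∎

*Proof of Theorem 1.2 (c).* — Give ${\bf F}_p^r\times{\bf F}_p^r\times{\bf F}_p$ the product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+a\cdot b').$$
For each symmetric matrix $T$ with zero diagonal, the elements $(a,Ta,c)$ form a normal, self-centralizing, elementary abelian subgroup. Hence $L(G)\ge p^{\nu^2/8-\nu/4}$ with $\nu=2r$. Take $p=2$ and the largest $r$ with $2^{2r+1}\le n$. Then $\log_2n-3<\nu<\log_2n$, and the bound follows. ∎

For the upper bounds we work in the universal ring $R$ of the group we start from, on which all its subgroups act. We allow $y\mapsto g(y)$ as an operation. It is removed at the end by computing all translates of every term, which multiplies the length by $|G|$.

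Something is *cheap* if it is computed from the data at hand by $|G|^{O(1)}$ operations, with an absolute implied constant. Sums and products of matrices of size $|G|^{O(1)}$ are cheap.

## 2. Cochains acting on complexes

In Sections 2–4, $G$ is a $p$-group, and we are given $x_H$ for one subgroup $H$ of index $p$.

Let $A=R*G=\bigoplus_gRg$ be the skew group ring, with $gr=g(r)g$. A *complex* is a free right $A$-module with a basis of even and odd vectors, together with an odd matrix $\mu$ such that $\mu^2=0$. All ranks will be $|G|^{O(1)}$. Brackets denote graded commutators.

We write $a\sim b$ when we have **computed** a matrix $h$ over $A$ with $a-b=[\mu,h]$. A *contraction over a subgroup $U$* is an odd right $R*U$-linear map $h$ with $[\mu,h]=1$. Such maps are stored as matrices over $R$.

For a matrix or vector $a$ over $A$, let $a_g$ be its component in $Rg$. For a cochain $c:G^k\to{\bf Z}$, put
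$$c(a_1,\dots,a_k)=\sum c(g_1,\dots,g_k)\,(a_1)_{g_1}\cdots(a_k)_{g_k},\qquad c(\mu)=c(\mu,\dots,\mu).$$
Since $\mu^2=0$, the inner terms of the coboundary formula vanish, and
$$(\delta c)(\mu)=[\mu,c(\mu)],\qquad(c\cup c')(\mu)=c(\mu)c'(\mu).\tag{2.1}$$
Thus a cohomological relation of bounded degree gives a cheap homotopy on every complex.

A *character* is a homomorphism $\chi:G\to{\bf F}_p$. We also view it as a cochain with values in $\{0,\dots,p-1\}$. Its Bockstein $\beta=\beta_\chi=\delta\chi/p$ is a cocycle with values $0$ and $1$, so that
$$a\beta(b,c)-\beta(ab,c)+\beta(a,bc)-\beta(a,b)c=0.\tag{2.2}$$
The matrices $\beta_\chi(\mu)$ commute with $\mu$. They commute with each other up to cheap homotopies, because $H^*(G,{\bf Z})$ is graded commutative.

A *short polynomial* $f$ in the Bocksteins is one given by a program of length $|G|^{O(1)}$. Running the program on the $\beta_\chi(\mu)$ gives a matrix $f(\mu)$. By the Leibniz rule and induction on pairs of terms, any two such matrices commute up to a cheap homotopy.

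We now introduce the complex that encodes the problem. Choose $\sigma\in G\setminus H$, write $\widehat U=\sum_{g\in U}g$, and put
$$e=\widehat Hx_H,\qquad d_0=1-2e+\sigma e,\qquad d_1=\widehat Gx_H,\qquad d=\begin{pmatrix}0&d_1\\d_0&0\end{pmatrix}.$$

**Lemma 2.1.** — *We have $d^2=0$. From $x_K$ one cheaply obtains a contraction of $d$ over $K$. From a contraction over $G$ one cheaply obtains $x_G$.*

*Proof.* — We have $e\widehat H=\widehat H$, so $e$ is idempotent and $A=\widehat HA\oplus(1-e)A$. On the second summand $(d_0,d_1)=(1,0)$, which has an obvious contraction.

Identify the first summand with ${\bf Z}[G/H]\otimes R$ by $\widehat Hgr\mapsto gH\otimes r$. There $(d_0,d_1)=(\sigma-1,\,1+\sigma+\dots+\sigma^{p-1})$. This periodic complex on ${\bf Z}[G/H]$ is exact, so it has a ${\bf Z}$-linear contraction $s$. Since $(a\otimes r)k=ak\otimes k^{-1}(r)$, the map
$$a\otimes r\longmapsto\sum_{k\in K}s(ak^{-1})k\otimes k^{-1}(x_K)\,r$$
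is a contraction over $K$.

A contraction over $G$ gives an equality $1=d_1h_0+h_1d_0$ in $A$. Let $A$ act on $R$ by $(rg)\cdot y=r\,g(y)$. Then $d_0\cdot1=0$, whence $1=N_G\bigl(x_H(h_0\cdot1)\bigr)$. ∎

The next lemma is an explicit form of the periodicity of cyclic cohomology groups.

**Lemma 2.2.** — *Let $\chi$ be a character that is nonzero on a subgroup $U$, and let $h$ be a contraction of $\mu$ over $U'=U\cap\ker\chi$. Then an $R*U$-linear homotopy inverse of $\Lambda=\beta_\chi(\mu)$ is cheap, together with both homotopies.*

*Proof.* — Choose $\tau\in U$ with $\chi(\tau)=1$. It acts on $R*U'$-linear maps by $\tau(\varphi)(v)=\varphi(v\tau)\tau^{-1}$. The operator $N=1+\tau+\dots+\tau^{p-1}$ turns them into $R*U$-linear maps.

Put $a(v)=\beta_\chi(\mu,v)$, and let $\epsilon$ be the projection onto the components with $\chi(g)=p-1$. Then $N(\epsilon)=1$ and $\beta_\chi(v,\tau)=\epsilon(v)\tau$. Applying (2.2) to $(\mu,\mu,v)$ and to $(\mu,v,\tau)$ gives
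$$[\mu,a]=\Lambda,\qquad a-\tau(a)=[\mu,\epsilon].$$
Set $h'=\tau(h)$ and $c=N(hh')$. Since $[\mu,hh']=h'-h$, we have $[\mu,c]=0$. Moreover
$$N\bigl(a(h'-h)\bigr)=N\bigl([\mu,\epsilon]h'\bigr),\qquad N\bigl((h'-h)a\bigr)=N\bigl(h'[\mu,\epsilon]\bigr).$$
Expanding the brackets therefore gives
$$[\mu,N(ahh'+\epsilon h')]=\Lambda c+1,\qquad[\mu,N(hh'a+h'\epsilon)]=c\Lambda+1.$$
So $-c$ is the required inverse. ∎

**Lemma 2.3.** — *Let $\ell_1,\dots,\ell_b$ be independent characters, and suppose given a contraction of $\mu$ over their common kernel. Let $f$ be a short polynomial with $f(\mu)\beta_{\ell_i}(\mu)^q\sim0$ for all $i$, where $\log q\le|G|^{O(1)}$. Then a homotopy $f(\mu)^{2^b-1}\sim0$ is cheap.*

*Proof.* — We use induction on $b$. The case $b=0$ is the hypothesis. Put $\Lambda=\beta_{\ell_1}(\mu)^q$, and form the cone
$$\mu'=\begin{pmatrix}-\mu&0\\\Lambda&\mu\end{pmatrix},$$
with the parity of the first summand reversed.

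Let $U$ be the common kernel of $\ell_2,\dots,\ell_b$. Lemma 2.2 and repeated squaring give $R*U$-linear maps $c,s,t$ with $[\mu,c]=0$, $\Lambda c=1+[\mu,s]$ and $c\Lambda=1+[\mu,t]$. For $k=\left(\begin{smallmatrix}t&c\\0&-s\end{smallmatrix}\right)$ we have $[\mu',k]=1+n$, with $n$ strictly lower triangular. Hence $k(1-n)$ is a contraction of $\mu'$ over $U$.

Let $i\ge2$. The matrix $f(\mu')\beta_{\ell_i}(\mu')^q$ is lower triangular, and both diagonal entries are equal to a known $[\mu,h_i]$. Subtracting $[\mu',{\rm diag}(-h_i,h_i)]$ leaves a matrix of square zero. So $f(\mu')^2\beta_{\ell_i}(\mu')^{2q}\sim0$. By induction, $f(\mu')^{2^b-2}\sim0$.

Finally write $f(\mu)\Lambda=[\mu,h]$. Then $\iota=\binom01$ and $\rho=(h,\ f(\mu))$ are chain maps, and
$$f(\mu)^{2^b-1}=\rho\,f(\mu')^{2^b-2}\,\iota\sim0.$$
The rank and the exponents grow by a factor at most $2^b\le|G|$ during the induction. ∎

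Let $\chi$ have kernel $H$. Since $p\beta_\chi(d)=[d,\chi(d)]$, Lemmas 2.1 and 2.3, applied with $f=p$, give
$$p\sim0\quad\text{on the complex }d.\tag{2.3}$$

## 3. Short homotopies for Serre's relations

A *commutator form* on $G$ is a map $B(g,h)=\phi([g,h])$, where $\phi:G'\to{\bf F}_p$ is a homomorphism invariant under conjugation. Such a form is biadditive and alternating. Its restriction to a subgroup is again a commutator form.

Fix independent characters $\chi_1,\dots,\chi_m$, so that $p^m\le|G|$, and write $\beta_j=\beta_{\chi_j}$.

**Proposition 3.1.** — *Let $B=\sum b_{jk}\chi_j\otimes\chi_k$ be a commutator form, with the $b_{jk}$ lifted to integers. For $q=1,p,\dots,p^m$, there is a cheap homotopy*
$$\sum_{j,k}b_{jk}\,\beta_j(d)^q\beta_k(d)\sim0.$$

Three lemmas precede the proof. Put $\psi_j=\sum_kb_{jk}\chi_k$, an integral $1$-cochain.

**Lemma 3.2.** — *There is a $2$-cochain $c$ with $\delta c\equiv\sum_j\beta_j\cup\psi_j\pmod p$.*

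*Proof.* — We may assume $\phi\ne0$. Let $\alpha\in H^2(G/G',{\bf F}_p)$ be the class of the central extension $G/\ker\phi$. Its inflation to $G$ is zero. With the appropriate sign, $\alpha$ has the same commutator form as $\alpha_0=\sum_{j<k}b_{jk}\chi_j\cup\chi_k$.

So $\alpha-\alpha_0$ is the class of an abelian extension. It lifts to ${\rm Ext}(G/G',{\bf Z})$ and thus has zero Bockstein. Consequently the Bockstein of $\alpha_0$, which is the class of $\sum\beta_j\cup\psi_j$, vanishes on $G$. ∎

Consider the module
$$X=A^2\otimes{\textstyle\bigwedge}(\theta_1,\dots,\theta_m)\otimes{\bf Z}[\xi_1,\dots,\xi_m].$$
The $\xi_j$ are even and central. They play the part of Eisenbud's operators [7]. The $\theta_j$ are odd and act by exterior multiplication, with the usual sign rule. We write $\theta_j^*$ for $\partial/\partial\theta_j$. All these operators have component only at $1\in G$.

A *$\theta$-polynomial* is a polynomial in the $\theta_j$ with coefficients in $M_2(A)$. Its graded commutator with each $\theta_j$ is zero.

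Write $a\equiv b$ when we have computed $y$ with $a-b=py$. This relation is compatible with sums and products, and no division is needed to keep track of $y$. For a matrix $a$, put
$$D(a)=\sum_j\xi_j\psi_j(a).$$
The identity $\chi(ab)=\chi(a)b+a\chi(b)-p\beta_\chi(a,b)$ gives $D(ab)\equiv D(a)b+aD(b)$.

A *$q$-system* consists of:

1. an odd $\theta$-polynomial $\mu=d-\sum_j\theta_j\beta_j(d)^q+(\text{terms of higher degree in }\theta)$ with $\mu^2=0$;
2. an even matrix $u$ on $X$, of degree at most $1$ in each $\xi_j$, such that the differential $\partial=\mu+\sum_j\xi_j\theta_j$ satisfies
$$D(\partial)\equiv[\partial,u].\tag{3.1}$$

The size of these data is $|G|^{O(1)}$, independently of $q$.

**Lemma 3.3.** — *A $1$-system is cheap.*

*Proof.* — For Bocksteins $\beta,\gamma$, consider Gerstenhaber's product
$$(\gamma\circ\beta)(g,h,k)=\gamma(gh,k)\beta(g,h)-\gamma(g,hk)\beta(h,k).$$
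Multiply the equality $\beta(g,h)+\beta(gh,k)=\beta(h,k)+\beta(g,hk)$ by the same equality for $\gamma$. This gives
$$\beta\circ\gamma+\gamma\circ\beta=\delta(\beta\gamma),\tag{3.2}$$
where $\beta\gamma$ is the pointwise product. Since $\beta\beta=\beta$, it follows that $\beta\circ\beta=0$.

Start with $\mu=d$. For $k=1,\dots,m$ in turn, replace $\mu$ by $\mu'=\mu-\theta\Lambda$, where $\theta=\theta_k$, $\beta=\beta_k$ and $\Lambda=\beta(\mu)$. Then $\mu'^2=0$, and
$$\gamma(\mu')=\gamma(\mu)-\theta\,(\gamma\circ\beta)(\mu).$$
For each index $j$ already treated, we maintain an odd $\theta$-polynomial $h_j$ with
$$[\theta_j^*,\mu]+\beta_j(\mu)=[\mu,h_j].\tag{3.3}$$
For the new index we can take $h_k=0$, because $\beta\circ\beta=0$.

For $j<k$, write $\gamma=\beta_j$, $h=h_j$ and $Y=[\mu,h]$. By (3.2), the left side of (3.3) for $\mu'$ is
$$Y+\theta\bigl(\beta(Y,\mu)-\beta(\mu,Y)-[\mu,(\beta\gamma)(\mu)]\bigr).\tag{3.4}$$
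Adding the identities (2.2) for $(h,\mu,\mu)$, $(\mu,h,\mu)$ and $(\mu,\mu,h)$ gives
$$[\mu,\beta(h,\mu)+\beta(\mu,h)]=\beta(Y,\mu)-\beta(\mu,Y)+[\Lambda,h].$$
For an even $\theta$-polynomial $w$ we have $[\mu',h+\theta w]=Y-\theta([\mu,w]+[\Lambda,h])$. This equals (3.4) when
$$w=(\beta\gamma)(\mu)-\beta(h,\mu)-\beta(\mu,h).$$
So (3.3) is maintained.

At the end, (3.3) says that $[\partial,\theta_j^*-h_j]=\xi_j-\beta_j(\mu)$. We also have $[\partial,\psi_j(\mu)]\equiv0$ and $D(\partial)=\sum\xi_j\psi_j(\mu)$. With $c$ as in Lemma 3.2, condition (3.1) therefore holds for
$$u=c(\mu)+\sum_j(\theta_j^*-h_j)\psi_j(\mu).\qquad∎$$

**Lemma 3.4.** — *From a $q$-system one obtains a $pq$-system cheaply, with a bound independent of $q$.*

*Proof.* — Put $T(a)=D(a)+ua$. Then $T(\partial a)\equiv\partial T(a)$ and $T(ab)\equiv T(a)b+aD(b)$. With $w=T^p(1)$, it follows that
$$\partial w\equiv T^p(\partial)\equiv\sum_i\binom piT^i(1)D^{p-i}(\partial)\equiv w\partial+D^p(\partial).$$
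On the component of $g$, the operator $D$ is multiplication by $\sum\psi_j(g)\xi_j$. Hence $D^p\equiv D'$, where $D'(a)=\sum\xi_j^p\psi_j(a)$. We obtain
$$D'(\partial)\equiv[\partial,w],\tag{3.5}$$
and $w$ has degree at most $p$ in each $\xi_j$.

We now pass to the variables $\xi_j^p$, one at a time. Write $\xi=\xi_j$, $\theta=\theta_j$ and $\partial=\partial^0+\theta(\xi-\Lambda)$, where $\partial^0$ and $\Lambda$ involve neither $\xi$ nor $\theta$. Then $\Lambda$ is an even $\theta$-polynomial commuting with $\partial^0$. On the vectors that are polynomials in $\xi^p$, take the differential $\partial^0+\theta(\xi^p-\Lambda^p)$. For such vectors $a,b,a_i,b_i$ not involving $\theta$, define
$$\iota_j(a+\theta b)=\sum_{i<p}\xi^i\Lambda^{p-1-i}a+\theta b,\qquad\pi_j\Bigl(\sum_{i<p}\xi^i(a_i+\theta b_i)\Bigr)=a_{p-1}+\theta\sum_{i<p}\Lambda^ib_i.$$
Telescoping sums show that these are chain maps, and $\pi_j\iota_j=1$. The coefficient $\beta_j(d)^q$ in $\mu$ has been raised to the $p$-th power. The other terms of degree at most one in the $\theta$'s are unchanged.

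After treating all $j$, we have a differential $\partial'=\mu'+\sum\xi_j^p\theta_j$, where $\mu'$ has the form required for $pq$. We also have composite chain maps with $\pi\iota=1$. Regard all maps as matrices over $A[\xi_1^p,\dots,\xi_m^p]$, and apply $D'$ to $\partial'=\pi\partial\iota$. From (3.5) and $D'(\pi)\iota\equiv-\pi D'(\iota)$ we get
$$D'(\partial')\equiv[\partial',u'],\qquad u'=\pi\bigl(w\iota+D'(\iota)\bigr).$$
The expression in parentheses has degree at most $2p-1$ in each $\xi_j$. So $u'$ has degree at most $1$ in each $\xi_j^p$. Renaming $\xi_j^p$ as $\xi_j$ gives a $pq$-system.

The matrices used have size at most $2(2p)^m$, and their entries have $(O(p))^m$ coefficients. Both numbers are $|G|^{O(1)}$. ∎

*Proof of Proposition 3.1.* — Lemma 3.3 and at most $m$ applications of Lemma 3.4 give a $q$-system. The costs of these applications add.

The map $\iota(v)=v\otimes\theta_1\cdots\theta_m$ is a chain map from $d$ to $\partial$, and $\psi_j(\mu)\iota=\iota\psi_j(d)$. With $\partial=\partial^0+\theta(\xi-\Lambda)$ as above, the map
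$$\sum_i\xi^i(a_i+\theta b_i)\longmapsto\theta\sum_i\Lambda^ib_i$$
is a chain retraction that eliminates $\xi$. Here $a_i$ and $b_i$ involve neither $\xi$ nor $\theta$. Eliminating all the variables in turn gives a chain map $\pi$ with $\pi\iota=1$.

The vector $\xi_j\iota(v)$ is unchanged by every elimination except the $j$-th, which sends it to $\iota(\beta_j(d)^qv)$. Multiplying (3.1) by $\pi$ and $\iota$ therefore gives
$$\sum_j\beta_j(d)^q\psi_j(d)=[d,\pi u\iota]+pY,$$
with $Y$ cheap. Apply $[d,-]$ and use $\delta\psi_j=p\sum_kb_{jk}\beta_k$. Since $R$ is torsion-free, we obtain
$$\sum b_{jk}\beta_j(d)^q\beta_k(d)=[d,Y].\qquad∎$$

## 4. The inductive step

Let $V={\bf F}_p^m$ be the quotient of $G$ with coordinates $\chi_1,\dots,\chi_m$. We consider short polynomials in $z=(z_1,\dots,z_m)$, evaluated at $z_j=\beta_j(d)$. Let $F$ raise each coordinate of a vector to the $p$-th power.

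Write $f\approx0$ if $f(d)^{p^t}\sim0$ for a known $t\le|G|^{O(1)}$. Write $f\approx g$ if $f-g\approx0$. For vectors this notation applies to each coordinate. Each of the following rules is cheap to apply.

**(R1)** An identity of commutative ${\bf F}_p$-algebras holds for $\approx$ if it is verified by $|G|^{O(1)}$ uses of the axioms.

**(R2)** If $f\approx0$ and $g\approx0$, then $f+g\approx0$, and $hf\approx0$ for any short $h$. If a short power of $f$ is $\approx0$, then $f\approx0$.

**(R3)** Suppose $f\ell_i(z)\approx0$ for linear forms $\ell_i$ on $V$, and $x_K$ is given for their common kernel $K$ in $G$. Then $f\approx0$.

**(R4)** If a commutator form $B$ factors through $V$, then $B(F^kz,F^lz)\approx0$ for $0\le k,l\le m$.

Indeed, commutativity and $p=0$ hold up to cheap homotopies, and the other axioms hold exactly. This gives (R1). Rule (R2) follows by iterating $(f+g)^p\sim f^p+g^p$ and $(hf)^p\sim h^pf^p$. For (R3), note that $\beta_\ell$ is cohomologous to $\ell(\beta_1,\dots,\beta_m)$, and apply Lemmas 2.1 and 2.3 to $f^{p^t}$ with $q=p^t$. Rule (R4) follows from Proposition 3.1, antisymmetry, and the identity $B(Fy,Fy')=B(y,y')^p$.

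The number $t$ in a conclusion exceeds the largest one in the premises by at most $|G|^{O(1)}$. Hence any deduction with $|G|^{O(1)}$ steps is cheap. By Lemma 2.1, a deduction of $1\approx0$ produces $x_G$.

**Proposition 4.1.** — *Let $B_1,\dots,B_b$ be independent commutator forms, with $1\le b\le3$. Let $V$, of dimension $m$, be the quotient of $G$ by their common radical. Let $S\subset V$ be a subspace of dimension $s>bm/(b+1)$. For $v\in S$, put*
$$K_v=\{g\in G: B_i(v,g)=0\text{ for all }i\}.$$
*Then $x_G$ is cheaply obtained from $x_H$ and the $x_{K_v}$ with $v\ne0$.*

Choose the coordinates so that $S$ is spanned by the first $s$ basis vectors.

**Lemma 4.2.** — *Let $y$ be a vector of short polynomials supported in the first $s$ coordinates. If $B_i(y,F^lz)\approx0$ for all $i$ and all $0\le l\le m$, then $y\approx0$, cheaply.*

*Proof.* — Taking powers gives $B_i(F^jy,F^mz)\approx0$ for $j\le m$. Define $y^{(s)}=y$ and
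$$y^{(k-1)}=Fy^{(k)}-a_k^{p-1}y^{(k)},\tag{4.1}$$
where $a_k$ is the $k$-th coordinate of $y^{(k)}$. By descending induction, $y^{(k)}$ is supported in the first $k$ coordinates, and $B_i(F^jy^{(k)},F^mz)\approx0$ for $j\le k$. In particular $y^{(0)}=0$.

Assume $y^{(k-1)}\approx0$, and write $w=y^{(k)}$ and $a=a_k$. Then $w_j^p\approx a^{p-1}w_j$ for all $j$. For $v=(v_1,\dots,v_{k-1},1,0,\dots,0)\in S$, put
$$e_v=\prod_{j<k}\bigl(a^{p-1}-(w_j-v_ja)^{p-1}\bigr).$$
Since $(w_j-v_ja)^p\approx a^{p-1}(w_j-v_ja)$, we have $e_v(w-av)\approx0$. Therefore
$$ae_vB_i(v,z)^{p^m}\approx e_vB_i(w,F^mz)\approx0.$$
Rule (R2) gives $ae_vB_i(v,z)\approx0$. Rule (R3) for $K_v$ then gives $ae_v\approx0$.

Summing over one coordinate $v_j$ at a time, we find
$$\sum_ve_v\approx a^{(p-1)(k-1)}.\tag{4.2}$$
Thus $a\approx0$, so $Fw\approx0$ and $w\approx0$. Induction on $k$ finishes the proof. ∎

*Proof of Proposition 4.1.* — Put $c=m-s$, so that $bc<s$. Apply the operation (4.1) to $z$ for $k=m,\dots,s+1$. This gives a vector
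$$\bar z=F^cz+\sum_{l<c}\alpha_lF^lz$$
supported in the first $s$ coordinates. By (R4) and Lemma 4.2, $\bar z\approx0$. Applying $F$ repeatedly expresses each $F^lz$ with $l\le m$, modulo $\approx$, as a combination of $z,\dots,F^{c-1}z$.

Let $M_1,\dots,M_{bc}$ be the linear forms $y\mapsto B_i(y,F^lz)$ with $l<c$, in the first $s$ coordinates. Lemma 4.2 now gives the following implication:
$$M_i(y)\approx0\text{ for all }i\quad\Longrightarrow\quad y\approx0.\tag{4.3}$$

There are fewer equations than unknowns, and we conclude by McCoy's argument with minors. For $I\subset\{1,\dots,bc\}$, let $w_I=\bigwedge_{i\in I}M_i$. We show that $w_I\approx0$ by descending induction on $|I|$.

Each $w_I\wedge M_i$ is $\approx0$, by alternation if $i\in I$ and by induction otherwise. Let $J\subset\{1,\dots,s\}$ have $|I|+1$ elements. The $J$-coordinate of $w_I\wedge M_i$ is $M_i(y)$, where $y$ is supported on $J$, does not depend on $i$, and has entries $\pm(w_I)_{J\setminus\{j\}}$. By (4.3), $y\approx0$. Since $|I|<s$, every coordinate of $w_I$ occurs in some such $y$. So $w_I\approx0$.

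For $I=\emptyset$ we get $1\approx0$. There are at most $4^m$ pairs $(I,J)$, and the exterior algebra has rank $2^s$. Hence the whole deduction is cheap. ∎

*Proof of Theorem 1.3.* — A nonabelian $p$-group has a nonzero commutator form. Apply Proposition 4.1 with $b=1$, in which case the $K_v$ are maximal subgroups.

Suppose $G$ is abelian, the case first solved in [3]. Then some nonzero character $\chi$ lifts to ${\bf Z}/p^2$. Take $H=\ker\chi$. The class of $\beta_\chi$ in $H^2(G,{\bf Z})={\rm Hom}(G,{\bf Q}/{\bf Z})$ is divisible by $p$, so $\beta_\chi(d)\sim0$ by (2.3). Lemma 2.3 with $f=1$ gives $1\sim0$, and Lemma 2.1 gives $x_G$. ∎

## 5. Arbitrary finite groups

We must choose the forms in Proposition 4.1 so that few subgroups are visited. A related recursion through centralizers, with exponent $1/6$, is used in [5] to count isotropic subspaces.

For a $p$-group $G$, put $\nu=\nu(G)=\log_p[G:Z(G)]$ and $W=[G',G](G')^p$. The space $\mathcal B$ of commutator forms is dual to $G'/W$.

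**Lemma 5.1.** — *If $W\ne1$, some nonzero commutator form has rank $2r$ with $r\le\max(\dim\mathcal B,\ \nu/4)$.*

*Proof.* — Divide by a normal subgroup of $G$ of index $p$ in $W$. This does not change $\mathcal B$ and does not increase $\nu$. So we may assume that $W$ is central of order $p$. The commutator pairing $G'/W\times G\to W$ shows that $U=C_G(G')$ has index at most $p^{\dim\mathcal B}$.

Suppose there is $g\notin U$, and take $\phi=[-,g]$. By the three subgroups lemma $[U',G]=1$, so the resulting nonzero form vanishes on $U\times U$. Hence $r\le\dim\mathcal B$.

Otherwise $G'$ is central, and we take $\phi(u)=u^p$. The form is $[g,h]^p=[g^p,h]$. With $Q=G/Z(G)$, its rank satisfies $p^{2r}=|Q^p|$. The group $Q^p$ has exponent $p$, so it lies in the kernel of the $p$-th power map of $Q$. Thus $|Q^p|^2\le|Q|$ and $4r\le\nu$. ∎

*Proof of Theorem 1.2 (a).* — We build a tree of subgroups with root $G$ and abelian leaves. At each inner node, the element of norm one is obtained from those of the children by Proposition 4.1. Every child contains the center of its parent. So a descendant $K$ of index $p^k$ satisfies $\nu(K)\le\nu-k$.

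We show by induction that at most $p^{f(\nu)}$ leaves are needed, where $f(\nu)=\nu^2/8+5\nu$. For abelian $G$ there is one leaf. We shall use
$$f(\nu)-f(\nu-k)=k\nu/4-k^2/8+5k.\tag{5.1}$$

First consider a single form of rank $2r>0$. Apply Proposition 4.1 with $b=1$ and $s=r+1$, taking $H$ among the $K_v$. There are at most $p^{r+1}$ children. They have index $p$, and the form has rank $2r-2$ on each. Repeating this $r$ times leads to at most $p^{r(r+3)/2}$ subgroups of index $p^r$ on which the form vanishes. We call this *exhausting* the form.

*Case 1: some nonzero form has $r\le\max(2,\,2\nu/5)$.* Exhaust it. By (5.1), the required inequality $r(r+3)/2+f(\nu-r)\le f(\nu)$ amounts to $5r/8-\nu/4\le7/2$, which holds.

In the remaining cases every nonzero form has $r>\max(2,\,2\nu/5)$. If moreover $\dim\mathcal B\le2$, Lemma 5.1 gives $W=1$. Two elements then commute exactly when all forms vanish on them.

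*Case 2: $\dim\mathcal B=1$.* The form has rank $\nu$. Exhausting it leads to at most $p^{\nu^2/8+3\nu/4}$ subgroups, all of them abelian.

*Case 3: $\dim\mathcal B\ge2$.* Apply Proposition 4.1 to $b=\min(3,\dim\mathcal B)$ forms, with $s=\lfloor bm/(b+1)\rfloor+1\le3\nu/4+1$. Take for $H$ any maximal subgroup containing $Z(G)$.

Call $v$ *regular* if the characters $B_i(v,-)$ are independent. For regular $v$ we have $\nu(K_v)\le\nu-3$. If $b=3$, this holds because $K_v$ has index $p^3$. If $b=2$, then $K_v$ has index $p^2$ and is the centralizer of a noncentral element, so its center is larger than $Z(G)$.

A vector that is not regular lies in the radical of one of fewer than $p^3$ nonzero forms. Each of these radicals has dimension less than $\nu/5$ in $V$. Counting $H$ as well, there are at most $p^{\nu/5+3}$ further children. By (5.1), the number of leaves is at most
$$p^{3\nu/4+1+f(\nu-3)}+p^{\nu/5+3+f(\nu-1)}\le2p^{f(\nu)-1}\le p^{f(\nu)}.$$
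This completes the induction.

The tree has at most $(\nu+1)p^{f(\nu)}$ nodes, and each inner node is cheap. Each leaf is cheap too, since the abelian case of Theorem 1.3 uses only one maximal subgroup and is iterated at most $\log_2|G|$ times. As $p^{5\nu}\le|G|^5$, the bound follows. ∎

*Proof of Theorem 1.2 (b).* — As in [4, Proposition 2.1], choose Sylow subgroups $S_p$ and integers $n_p$ with $\sum n_p[G:S_p]=1$. Then $\sum n_px_{S_p}$ has norm one for $G$. There are at most $\log_2n$ terms, and $p^{\nu(S_p)^2/8}\le n^{\frac18\log_2n}$. Part (a) gives the result after enlarging $C$. ∎

## 6. Central extensions of elementary abelian groups

We prove the upper bound in Theorem 1.4. Let $Z$ be a central elementary abelian subgroup such that $V=G/Z={\bf F}_p^m$. We may assume that $G$ is not elementary abelian.

Every maximal elementary abelian subgroup $E$ contains $Z$ and is normal. Choose a maximal subgroup $H\supset Z$. Its maximal elementary abelian subgroups have the form $E\cap H$, so $\kappa(H)\le\kappa(G)$. By induction along a chain of subgroups, we may suppose $x_H$ given.

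We shall deduce $1\approx0$ in $\kappa(G)|G|^{O(1)}$ steps. All polynomials will be short, and every chain of dependent steps will have length $|G|^{O(1)}$. Each step is therefore cheap.

For $\phi\in{\rm Hom}(Z,{\bf F}_p)$, put $B_\phi(g,h)=\phi([g,h])$ and $Q_\phi(g)=\phi(g^p)$. The function $Q_\phi$ on $V$ is linear if $p$ is odd. If $p=2$, it is quadratic with polar form $B_\phi$.

**Lemma 6.1.** — *We have $Q_\phi(z)\approx0$, cheaply.*

*Proof.* — Let $\alpha\in H^2(V,{\bf F}_p)$ be the image under $\phi$ of the extension class. It vanishes on $G$.

If $p=2$, then $\alpha=Q_\phi(\chi_1,\dots,\chi_m)$ and $\chi_j^2=\beta_j$, so $\alpha^2=Q_\phi(\beta_1,\dots,\beta_m)$. If $p$ is odd, then $\alpha$ is $\pm Q_\phi(\beta_1,\dots,\beta_m)$ plus a combination of the classes $\chi_j\chi_k$. These have square zero, so $\alpha^p=\pm Q_\phi(\beta_1,\dots,\beta_m)^p$.

Expand the $p$-th power one summand at a time. This uses $|G|^{O(1)}$ instances of relations of bounded degree. By (2.1) we obtain $f(d)=[d,h]+pY$, where $f=Q_\phi$ or $Q_\phi^p$ and $h,Y$ are cheap. Since $R$ is torsion-free, $[d,Y]=0$. Hence $pY\sim0$ by (2.3). ∎

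*Proof of Theorem 1.4.* — We may invert a short polynomial $\Delta$, by letting $f/\Delta^k\approx0$ mean $\Delta f\approx0$. Clearing denominators shows that the rules remain valid. If we deduce $1\approx0$ after inverting a further polynomial $a$, then $a\approx0$ held before that inversion.

Start with $y=z$ and run through $k=m,\dots,1$. At stage $k$, let $a$ be the $k$-th coordinate of $y$, and treat two branches in order.

- In the first, invert $a$, record $w_k=y$, and replace $y$ by $Fy-a^{p-1}y$.
- Once the first branch has led to $1\approx0$, we know that $a\approx0$. In the second branch, continue with $y$ unchanged.

It remains to deduce $1\approx0$ at each of the $2^m$ ends.

At such an end $y\approx0$. The recorded vectors $w_k$, indexed by a set $I$, are in echelon form with invertible pivots. Modulo $\approx$, their span contains $z$ and is stable under $F$. Row reduction gives a basis $(u_k)_{k\in I}$ of this span with $(u_k)_l\approx\delta_{kl}$ for $l\in I$. The vector $Fu_k$ lies in the span and has the same coordinates in $I$, so $Fu_k\approx u_k$. All these vectors are combinations of the $F^lz$ with $l\le m$. By (R4) and Lemma 6.1, every $B_\phi$ and $Q_\phi$ vanishes on their span.

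For a vector $w$ with $Fw\approx w$, put $\langle w\rangle=\prod_j(1-w_j^{p-1})$. Then $\langle w\rangle w\approx0$, and $\sum_{v\in V}\langle w-v\rangle\approx1$ as in (4.2). For $v\in V$, define
$$\epsilon_v=\Bigl\langle v-\sum_{k\in I}v_ku_k\Bigr\rangle.$$
After multiplication by $\epsilon_v$, we may replace $v$ by a vector of the span. Consequently:

- $\epsilon_v\approx0$ if the lifts of $v$ to $G$ have nontrivial $p$-th power;
- $\epsilon_v\epsilon_{v'}\approx0$ if the lifts of $v$ and $v'$ do not commute.

Likewise $\langle u_k-v\rangle(1-\epsilon_v)\approx0$, since the first factor lets us replace $v$ by $u_k$.

Enumerate $V$ as $v^1,\dots,v^{|V|}$. For each maximal elementary abelian subgroup $E$, put
$$P_{i,E}=\prod_{j\le i,\ v^j\notin E/Z}(1-\epsilon_{v^j}).$$
We show by descending induction on $i$ that all $P_{i,E}\approx0$. The induction follows the enumeration of maximal independent sets in [13].

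Let $i=|V|$, and let $\ell$ be a linear form vanishing on $E/Z$. We have
$$\ell(u_k)\approx\sum_{v\notin E/Z}\langle u_k-v\rangle\,\ell(v).$$
Thus $P_{i,E}\,\ell(u_k)\approx0$ for all $k$, and so $P_{i,E}\,\ell(z)\approx0$. Rule (R3), applied with $x_E$, gives $P_{i,E}\approx0$.

Now let $i<|V|$ and $v=v^{i+1}$. If $v\in E/Z$, then $P_{i,E}=P_{i+1,E}$. Otherwise $P_{i,E}(1-\epsilon_v)=P_{i+1,E}\approx0$, and it remains to treat $P_{i,E}\epsilon_v$.

We may assume that a lift $g$ of $v$ has order $p$. Choose a maximal elementary abelian subgroup $E'$ containing $g$ and $C_E(g)$. Consider a factor $1-\epsilon_{v^j}$ of $P_{i+1,E'}$. Either it occurs in $P_{i,E}$, or the lifts of $v^j$ do not commute with $g$. In the second case $\epsilon_v\approx\epsilon_v(1-\epsilon_{v^j})$. Hence $P_{i,E}\epsilon_v$ is a multiple of $P_{i+1,E'}$ modulo $\approx$, and it is $\approx0$.

For $i=0$ we obtain $1\approx0$. Each pair $(i,E)$ required $|G|^{O(1)}$ steps at each of the $2^m$ ends. A chain of dependent steps passes through at most $|V|+1$ such pairs at each end, so its length is $|G|^{O(1)}$. This proves the upper bound, and Proposition 1.5 gives the lower one. ∎

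**Remark 6.2.** Theorem 1.4 covers all the groups to which [4, Theorem 2.2] reduces the problem. We have not been able to decide whether $L(G)\le\kappa(G)|G|^C$ holds for every finite group. For general groups, the optimality proved here is that of the worst-case bound (0.1).
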